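\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\AD}{\mathbf{Ad}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\idn}{id}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\res}{res}
\newcommand{\inv}{^{-1}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lk}{\mathfrak{K}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\btr}{\vartriangleright}

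\begin{document}

\title{Horizontal Cohomology of Non Abelian Gerbes by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Laurent-Gengoux, Sti\'enon and Xu on
differentiable gerbes. The theorem says that horizontal cohomology, which contains the
obstructions to connections and curvings, is a Morita invariant of Lie groupoid
extensions, and it computes this invariant for $G$-gerbes over a manifold. We obtain both
assertions from a single homotopy equivalence, built by averaging over local choices. The
same construction gives a formula for a connection on any $G$-gerbe over a manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

Gerbes originate in Giraud's work on non abelian cohomology \cite{Giraud}. Their
connections and curvings were studied by Brylinski \cite{Brylinski} and Murray
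\cite{Murray} for the circle group, and by Breen and Messing \cite{BM} for non abelian
groups. Laurent-Gengoux, Sti\'enon and Xu \cite{LSX} present a gerbe by a Lie groupoid
extension $X_1\to Y_1\toto M$, and a connection by a multiplicative horizontal distribution
on $X_1\to Y_1$. They attach to the extension its horizontal cohomology groups
$H^{n,l}_{\hor}$. By their main theorem we mean the following statements from
\cite[Section~6]{LSX}.
\begin{enumerate}
\item[(A)] Connections are obstructed exactly by a class in $H^{2,1}_{\hor}$, and curvings
by a class in $H^{1,2}_{\hor}$ (Propositions 6.13 and 6.30).
\item[(B)] Horizontal cohomology, its analogue for arbitrary forms, the first of these
classes and the existence of a connection are Morita invariant (Theorems 6.9 and 6.14).
\item[(C)] For a $G$-gerbe over a manifold $N$, with $G$ connected, $H^{n,l}_{\hor}$ is the
space of $l$-forms on $N$ with values in a vector bundle with fiber $H^n(G,\mfg)$
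(Theorem 6.23).
\item[(D)] Such a gerbe has a connection, and a connection has a curving precisely when the
band is flat (Corollary 6.27 and Proposition 6.30).
\end{enumerate}

The original proof of (B) constructs a category of generalized morphisms of extensions and
makes cohomology a functor on it, using Tu's theorem on sheaves over simplicial spaces
\cite{Tu}. The proof of (C) trivializes the gerbe over contractible open sets. This requires
the band, the reduction to central extensions and their description by \v{C}ech cocycles.

Parts of the theory have been revisited since. Fernandes and M\u{a}rcu\c{t} \cite{FM} prove
Morita invariance of the existence of connections for general bundles of ideals. They
deduce existence on proper groupoids, which includes $G$-gerbes over a manifold when $G$ is
compact; see also \cite{Grad,LM}. Morita invariance of other cohomologies of Lie groupoids
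has been proved by a double complex (Crainic \cite{Crainic}), by descent along hypercovers
(del Hoyo, Ortiz and Studzinski \cite{HOS}) and by d\'ecalage (Tang and Villatoro \cite{TV}).

Our aim is to prove (A)--(D) with less machinery. An equivalence of abstract groupoids
preserves cohomology because it has a quasi-inverse. For Lie groupoids, a smooth
quasi-inverse may exist only over an open cover of the objects, but a partition of unity
brings cochains back from that cover. This gives a homotopy inverse $R$ to pull-back along
any submersion \emph{whose image meets every orbit} (Theorem~\ref{thm:key}). Since
surjectivity is not required, the theorem also applies to the inclusion of a single chart of
a gerbe over a manifold. The gerbe therefore never has to be trivialized. The table
summarizes the saving.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textsc{Step} & \textsc{In \cite{LSX}} & \textsc{Here}\\ \hline
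Morita invariance & bimodules, Tu's theorem & Theorem~\ref{thm:key}\\
local computation & band, central extensions & Theorem~\ref{thm:key} again\\
existence of connections & (A), (B) and (C) & formula \eqref{eq:alpha}\\ \hline
\end{tabular}
\end{center}

The tools are classical. That isomorphic functors induce homotopic maps of nerves is in
Segal \cite{Segal}. Averaging with partitions of unity is familiar from the
\v{C}ech--de Rham complex \cite[\S\S8--9]{BT}, and it is used to construct connections in
\cite{Murray,FM}. The final gluing step in (C) is that of \cite{LSX}. The work closest to
Theorem~\ref{thm:key} is by Brahic \cite{Brahic}. From local sections and a partition of
unity, he constructs a homotopy inverse to pull-back along a surjective submersion, for
differentiable cochains and for the complexes of VB-groupoids. Our $R$ is an operator of
this kind, and we claim no priority for it. (We know \cite{Brahic} only from its abstract and
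have not compared the verifications.) What we contribute is the reduction of (B), (C) and
the existence of connections to this one operator, together with a proof in which the only
homotopy identity to be checked is that of the ordinary prism.

Section~2 fixes the definitions and recalls the short proof of (A). Section~3 proves
Theorem~\ref{thm:key} and (B). Section~4 proves (C) and (D). No result of \cite{LSX} and no
earlier Morita invariance theorem is used. The only substantial theorem quoted is van Est's,
for the Lie group $G$ alone. It makes the vector bundle in (C) meaningful, and it plays no
part in (A), (B) or the existence of connections.

\section{Groupoid extensions and their cohomology}

\subsection{Extensions and strict morphisms}

We follow the definitions of \cite{LSX}. Manifolds are Hausdorff and paracompact, and a
product $xy$ of arrows is defined when $\bt(x)=\bs(y)$.

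An \textbf{extension} $X_1\xrightarrow{\phi}Y_1\toto M$, written $X$ for short, is a
morphism of Lie groupoids which is the identity on objects and a fibration on arrows. Its
kernel is a bundle of Lie groups $\K\to M$, with Lie algebra bundle $\lk\to M$. Conjugation
by $x\in X_1$ is denoted by $\AD_x:\K_{\bt(x)}\to\K_{\bs(x)}$, and its derivative by $\Ad_x$.
We call $X$ a \textbf{$G$-extension} if $\K$ is a locally trivial group bundle with fiber $G$.

A \textbf{strict morphism} $f:X'\to X$ is a morphism of Lie groupoids which covers a morphism
$Y'\to Y$ and restricts to isomorphisms $\K'_m\to\K_{f(m)}$. For example, let $f:M'\to M$ be a
submersion. The triples $(u,x,v)\in M'\times X_1\times M'$ with $f(u)=\bs(x)$ and
$\bt(x)=f(v)$ form a Lie groupoid $X[M']$ over $M'$, which is an extension of $Y[M']$. The
projection $X[M']\to X$ is a strict morphism, also denoted by $f$. Up to isomorphism, the
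\textbf{Morita morphisms} are these projections with $f$ surjective. Two extensions are
\textbf{Morita equivalent} if they receive Morita morphisms from a common extension.

\subsection{The horizontal complex}

Let $X_n$ be the manifold of composable strings $(x_1,\dots,x_n)$, with $X_0=M$. The vertices
of a string are $m_0=\bs(x_1)$ and $m_k=\bt(x_k)$, and we write $\bt=m_n$. The face map
$\varepsilon_k:X_{n+1}\to X_n$ deletes the vertex $m_k$, by composing the two adjacent arrows
or by dropping an end arrow. On $\Omega^l(X_n,\bt^*\lk)$ put
\[
d_k=\varepsilon_k^*\quad(k\le n),\qquad
d_{n+1}=\Ad_{x_{n+1}\inv}\circ\,\varepsilon_{n+1}^*,\qquad
\partial=\sum_{k=0}^{n+1}(-1)^kd_k .
\]
Then $\partial^2=0$. A tangent vector to $X_n$ is \textbf{vertical} if it projects to zero in
$Y_n$. A form is \textbf{horizontal} if its contraction with every vertical vector vanishes.
A smooth map $X'_n\to X_{n'}$ which covers a smooth map $Y'_n\to Y_{n'}$ preserves vertical
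vectors, so it pulls horizontal forms back to horizontal forms. This applies in particular
to the face maps.

\begin{defn}
The \textbf{$\partial$-cohomology} $H^{n,l}_\partial(X)$ is the $n$-th cohomology of
$\big(\Omega^l(X_\bullet,\bt^*\lk),\partial\big)$. The \textbf{horizontal cohomology}
$H^{n,l}_{\hor}(X)$ is that of the subcomplex of horizontal forms.
\end{defn}

For a strict morphism $f$, we let $f^*$ be the pull-back of forms followed by the inverse of
$f_*:\lk'_m\to\lk_{f(m)}$. It is functorial and preserves horizontal forms. It commutes with
each $d_k$, because $f_*\Ad_x=\Ad_{f(x)}f_*$.

\subsection{Obstructions to connections and curvings}

The vertical vectors at $x\in X_1$ are the vectors
$\xi^\btr=\frac{d}{d\tau}\big|_0\,x\exp(\tau\xi)$ with $\xi\in\lk_{\bt(x)}$. Call
$\theta\in\Omega^1(X_1,\bt^*\lk)$ \textbf{normalized} if $\theta(\xi^\btr)=\xi$ for all $\xi$.
Through $H=\ker\theta$, normalized forms correspond to complements $H$ of the vertical bundle.
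We say that $H$, or $\theta$, is a \textbf{connection} if $H$ is a subgroupoid of
$TX_1\toto TM$.

The \textbf{curvature} of a connection $\alpha$ is the horizontal $2$-form $\omega$ such that
$\omega(u,v)=-\alpha([u,v])$ for all sections $u,v$ of $H$. A \textbf{curving} is a form
$B\in\Omega^2(M,\lk)$ with $\partial B=\omega$.

\begin{prop}\label{prop:obs}
\begin{enumerate}
\item The connections are the normalized forms $\theta$ with $\partial\theta=0$.
\item As $\theta$ runs over the normalized forms, $\partial\theta$ runs over one class
$[\obs]\in H^{2,1}_{\hor}(X)$. Thus a connection exists if and only if $[\obs]=0$. For a strict
morphism $f:X'\to X$ one has $f^*[\obs]=[\obs']$.
\item The curvature of a connection satisfies $\partial\omega=0$. A curving exists if and
only if $[\omega]=0$ in $H^{1,2}_{\hor}(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A tangent vector to $X_2$ at $(x_1,x_2)$ is a composable pair $(u_1,u_2)$, and
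\begin{equation}\label{eq:dtheta}
\partial\theta(u_1,u_2)=\theta(u_2)-\theta(u_1\cdot u_2)+\Ad_{x_2\inv}\theta(u_1).
\end{equation}
A vertical pair $(\xi^\btr,\eta^\btr)$ has product $(\Ad_{x_2\inv}\xi+\eta)^\btr$, so
$\partial\theta$ is horizontal. Since $\bs_*$ and $\bt_*$ kill vertical vectors, the composable
pairs in $H\times H$ form a complement $H^{(2)}$ of the vertical bundle of $X_2$. Hence
$\partial\theta=0$ if and only if $H$ is closed under products. In that case
\eqref{eq:dtheta}, applied to $(e,e)$ for a unit $e$ and then to $(u,u\inv)$, shows that $H$
contains the units and is closed under inversion.

(2) The normalized forms are a non-empty affine space over the horizontal $1$-forms. They are
preserved by $f^*$, since $f_*(\xi^\btr)=(f_*\xi)^\btr$.

(3) On $H$ we have $\omega=d^\nabla\alpha$, for any linear connection $\nabla$ on $\bt^*\lk$.
Let $u,v$ be sections of $H^{(2)}$. Each face map sends them into $H$, so naturality of
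$d^\nabla$ under pull-back gives
$(\varepsilon_k^*\omega)(u,v)=-(\varepsilon_k^*\alpha)([u,v])$. Therefore
$\partial\omega(u,v)=-\partial\alpha([u,v])=0$. Being horizontal, $\partial\omega$ vanishes.
The last assertion holds because every form on $X_0$ is horizontal.
\end{proof}

\section{Invariance under Morita equivalence}

This section contains the one construction on which the rest of the paper depends. Fix $l$,
and let $C(X)$ stand for either the complex $\Omega^l(X_\bullet,\bt^*\lk)$ or its horizontal
subcomplex. All operators below are defined on the former and preserve the latter. The sign
$\simeq$ denotes chain homotopy.

\begin{thm}\label{thm:key}
Let $X$ be an extension over $M$, let $f:M'\to M$ be a submersion whose image meets every
orbit, and put $X'=X[M']$. There is a chain map $R:C(X')\to C(X)$ with $Rf^*\simeq\idn$ and
$f^*R\simeq\idn$. Moreover, $R$ takes connections to connections.
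\end{thm}

\subsection{Prisms and averages}

Two strict morphisms $f_0,f_1:X'\to X$ are \textbf{isomorphic} if there is a smooth map
$a:M'\to X_1$ with $\bs\circ a=f_0$, $\bt\circ a=f_1$ and
\begin{equation}\label{eq:nat}
f_0(x)\,a(\bt(x))=a(\bs(x))\,f_1(x),\qquad\forall x\in X'_1 .
\end{equation}

\begin{lem}\label{lem:prism}
If $f_0$ and $f_1$ are isomorphic, then $f_0^*\simeq f_1^*$.
\end{lem}

\begin{proof}
For $0\le k\le n$, define $h_k:X'_n\to X_{n+1}$ by
\[
h_k(x_1,\dots,x_n)=\big(f_0x_1,\dots,f_0x_k,\;a(m_k),\;f_1x_{k+1},\dots,f_1x_n\big).
\]
The last vertex of this string is $f_1(m_n)$. Let $h_k^*$ be the pull-back followed by
$(f_1)_*\inv$. It preserves horizontal forms, because $h_k$ covers the map $Y'_n\to Y_{n+1}$
defined in the same way from $\phi\circ a$. On $n$-cochains we have the usual prism relations
\begin{gather*}
h_0^*d_0=f_1^*,\qquad h_k^*d_k=h_{k-1}^*d_k\quad(1\le k\le n),\qquad h_n^*d_{n+1}=f_0^*,\\
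h_k^*d_j=d_jh_{k-1}^*\quad(j<k),\qquad h_k^*d_j=d_{j-1}h_k^*\quad(j>k+1).
\end{gather*}
For the underlying maps of strings, the second relation is \eqref{eq:nat} and the others are
immediate. The coefficients are twisted only in the relations involving $d_{n+1}$. For $k<n$
the twists agree because $f_1$ intertwines the adjoint actions. For $k=n$ they agree because
\eqref{eq:nat}, restricted to $\K'$, gives $(f_0)_*=\Ad_a\circ(f_1)_*$. Summing with signs,
$h=\sum_k(-1)^kh_k^*$ satisfies $h\partial+\partial h=f_1^*-f_0^*$.
\end{proof}

Next let $(V_i)$ be an open cover of $M$, with a subordinate partition of unity $(\rho_i)$,
and let $\pi:P=\coprod_iV_i\to M$ be the projection. An $n$-cochain $c$ of $X[P]$ is a family
of forms $c_{i_0\dots i_n}$ on the open sets
$\{m_0\in V_{i_0},\dots,m_n\in V_{i_n}\}\subset X_n$. Its \textbf{average} is the locally
finite sum
\begin{equation}\label{eq:S}
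Sc=\sum_{i_0,\dots,i_n}\rho_{i_0}(m_0)\cdots\rho_{i_n}(m_n)\,c_{i_0\dots i_n},
\end{equation}
in which each term is extended by zero to $X_n$.

\begin{lem}\label{lem:average}
The average $S:C(X[P])\to C(X)$ is a chain map, $S\pi^*=\idn$, and $S$ preserves normalized
forms.
\end{lem}

\begin{proof}
At each point, \eqref{eq:S} is a convex combination. Hence $S\pi^*=\idn$, and $S$ preserves
both horizontal and normalized forms. In $Sd_kc$ the index $i_k$ occurs only in the factor
$\rho_{i_k}(m_k)$. This factor sums to $1$, and what remains is $d_kSc$.
\end{proof}

\subsection{The homotopy inverse}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Every point of $M$ is the source of an arrow with target in the open set $f(M')$. Taking local
sections of the submersions $\bs$ and $f$, we obtain an open cover $\pi:P=\coprod_iV_i\to M$
and smooth maps $a:P\to X_1$ and $\sigma:P\to M'$ such that $\bs\circ a=\pi$ and
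$\bt\circ a=f\circ\sigma$. Define
\[
r:X[P]\to X',\qquad r(u,x,v)=\big(\sigma(u),\,a(u)\inv x\,a(v),\,\sigma(v)\big).
\]
This morphism is strict: the same formula with $\phi\circ a$ defines $Y[P]\to Y'$, and on
kernels $r$ is a conjugation. Put $R=Sr^*$. Both factors are chain maps which preserve
normalized forms, so $R$ takes connections to connections.

The map $a$ is an isomorphism from $\pi$ to $fr$. The two lemmas therefore give
\[
Rf^*=S(fr)^*\simeq S\pi^*=\idn .
\]

For the other composite, pull the cover back to $M'$. Let
$P'=M'\times_MP=\coprod_if\inv(V_i)$, with projections $\pi':X'[P']\to X'$ and
$q:X'[P']\to X[P]$. Let $S'$ be the average defined by $(\rho_i\circ f)$. Then $f^*S=S'q^*$ by
\eqref{eq:S}. The map $P'\to X'_1$ given by $(m',u)\mapsto(m',a(u),\sigma(u))$ is an
isomorphism from $\pi'$ to $rq$. Hence
\[
f^*R=S'(rq)^*\simeq S'\pi'^*=\idn . \qedhere
\]
\end{proof}

Taking $f$ surjective and using Proposition~\ref{prop:obs}, we obtain (B).

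\begin{cor}\label{cor:morita}
A Morita morphism $f:X'\to X$ induces isomorphisms
\[
f^*:H^{n,l}_\partial(X)\to H^{n,l}_\partial(X'),\qquad
f^*:H^{n,l}_{\hor}(X)\to H^{n,l}_{\hor}(X')
\]
for all $n,l$, and $f^*[\obs]=[\obs']$. Thus Morita equivalent extensions have isomorphic
cohomologies of both kinds, and one has a connection if and only if the other does.
\end{cor}

\begin{rmk}
Connections modulo $\partial\Omega^1(M,\lk)$ form a subset of $H^{1,1}_\partial(X)$. The
mutually inverse maps induced by $f^*$ and $R$ preserve these subsets. So this moduli space is
Morita invariant as well, which is \cite[Theorem~6.18]{LSX}.
\end{rmk}

\section{$G$-gerbes over a manifold}

Throughout this section, $(U_j)$ is an arbitrary open cover of a manifold $N$, and $X$ is a
$G$-extension of the \v{C}ech groupoid $Y_1=\coprod_{ij}U_{ij}\toto M=\coprod_jU_j$. We write
$p:M\to N$ for the projection.

\subsection{Restriction to one chart}

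For an open set $W\subset N$, put $X|_W=X[p\inv(W)]$. All the vertices of a string lie over the
same point of $N$. Consequently, if $c$ is a cochain of $X|_W$ and $\chi\in C^\infty(N)$ has
support in $W$, then $\chi c$ extends by zero to a cochain of $X$, and
\begin{equation}\label{eq:linear}
\partial(\chi c)=\chi\,\partial c .
\end{equation}

Cover $N$ by coordinate domains $W_\lambda$, each contained in some $U_j$, and so small that
$\K$ is trivial over this copy of $W_\lambda$ in $M$. Fix the trivializations, and fix a
partition of unity $(\chi_\lambda)$ subordinate to $(W_\lambda)$.

The inclusion $\iota_\lambda:W_\lambda\to p\inv(W_\lambda)$ of the chosen copy is an open
embedding which meets every orbit of $X|_{W_\lambda}$. The only arrows of $Y$ between points of
this copy are units. So the pull-back of $X|_{W_\lambda}$ along $\iota_\lambda$ is just the
kernel, that is, the product extension $W_\lambda\times G\to W_\lambda\toto W_\lambda$.
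Theorem~\ref{thm:key} now gives homotopy inverse maps
\begin{equation}\label{eq:local}
\iota_\lambda^*:C(X|_{W_\lambda})\to C(W_\lambda\times G),\qquad
R_\lambda:C(W_\lambda\times G)\to C(X|_{W_\lambda}).
\end{equation}

\subsection{Computation of the horizontal cohomology}\label{sec:compute}

In this subsection $G$ is connected or, more generally, has finitely many components. We use
van Est's theorem in the following form; see \cite{HM} and \cite[Chapter~IX, \S5]{BW}.
\begin{quote}
\emph{Let $L\subset G$ be a maximal compact subgroup, with Lie algebra $\mathfrak l$, and let
$V$ be a smooth Fr\'echet $G$-module. The cohomology $H^\bullet(G,V)$ of the smooth group
cochains $C^\infty(G^\bullet,V)$ is isomorphic, naturally in $V$, to that of the relative Lie
algebra complex $\Hom_L(\wedge^\bullet(\mfg/\mathfrak l),V)$.}
\end{quote}
Its only purpose is to let group cocycles depend on parameters, a point left implicit in
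\cite[Lemma~6.20]{LSX}.

\begin{lem}\label{lem:param}
The space $H^n(G,\mfg)$ is finite dimensional. For a coordinate domain $W$, taking the class in
each fiber gives an isomorphism $H^{n,l}_{\hor}(W\times G)\to\Omega^l(W,H^n(G,\mfg))$.
\end{lem}

\begin{proof}
Let $E$ be a Fr\'echet space on which $G$ acts trivially. The relative Lie algebra complex of
$E\otimes\mfg$ is the tensor product of $E$ with that of $\mfg$, which is finite dimensional.
Hence $H^n(G,\mfg)$ is finite dimensional, and
\begin{equation}\label{eq:vanest}
H^n(G,E\otimes\mfg)\cong E\otimes H^n(G,\mfg),\qquad\text{naturally in }E.
\end{equation}
Take $E=C^\infty(W)$. In coordinates $w^a$, a horizontal form on $W\times G^n$ is a sum
$\sum_Ic_I\,dw^I$ with $c_I\in C^\infty(W\times G^n,\mfg)=C^\infty(G^n,E\otimes\mfg)$. The
operator $\partial$ acts on each $c_I$ as the group differential, written for right modules.
(Applying $\Ad_{g_1\cdots g_n}$ turns it into the one for left modules.) So \eqref{eq:vanest}
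gives an isomorphism between the two spaces in the statement. By naturality for the
evaluations $E\to\mathbb R$, it is the fiberwise class.
\end{proof}

In particular, a smooth family of cocycles has a smoothly varying class. Hence a smooth family
of automorphisms of $G$ acts smoothly on $H^n(G,\mfg)$, and the local trivializations of $\K$
make $H^n(\K,\lk)=\coprod_mH^n(\K_m,\lk_m)$ a vector bundle over $M$.

Each $\AD_x$ induces an isomorphism between two of its fibers. Inner automorphisms act
trivially, by Lemma~\ref{lem:prism} over a point. So this isomorphism depends only on
$\phi(x)\in U_{ij}$, and it does so smoothly because $\phi$ has local sections. Since
$\AD_{xy}=\AD_x\AD_y$, these isomorphisms are the gluing maps of a vector bundle
$H^n(\K,\lk)_N$ over $N$.

Restricting a horizontal cocycle to the kernel and taking its class in each fiber defines
\[
\res:H^{n,l}_{\hor}(X)\to\Omega^l\big(M,H^n(\K,\lk)\big).
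\]

\begin{thm}\label{thm:manifold}
For all $n$ and $l$, one has $\res=p^*\circ\kappa$, where
\[
\kappa:H^{n,l}_{\hor}(X)\to\Omega^l\big(N,H^n(\K,\lk)_N\big)
\]
is an isomorphism. In particular, $\res$ is injective.
\end{thm}

\begin{proof}
\fbox{Step 1} Let $c$ be a horizontal cocycle, and let $a$ be a section of $\phi$ over an open
set $V\subset U_{ij}$. View $V$ inside $U_i\subset M$. The inclusion $\K|_V\to X$ is isomorphic,
through $a$, to the strict morphism $k\mapsto a\inv ka$, which lands in the kernel over $U_j$.
By Lemma~\ref{lem:prism}, the two pull-backs of $c$ differ by a horizontal coboundary, so they
have the same fiberwise class. This says that the restrictions of $\res[c]$ to $U_i$ and to
$U_j$ correspond over $V$ under the gluing map. Hence $\res[c]$ descends to a form $\kappa[c]$
on $N$.

\fbox{Step 2} For the extension $X|_{W_\lambda}$, the map $\kappa$ is $\iota_\lambda^*$ followed
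by the map of Lemma~\ref{lem:param}. It is therefore bijective, by \eqref{eq:local}. Since
$\kappa$ is computed fiber by fiber, it commutes with restriction to open subsets of $N$, with
multiplication by functions on $N$ and with locally finite sums.

If $\kappa[c]=0$, then $c|_{W_\lambda}=\partial b_\lambda$ for horizontal cochains $b_\lambda$
(zero if $n=0$), and \eqref{eq:linear} gives $c=\partial\sum_\lambda\chi_\lambda b_\lambda$. So
$\kappa$ is injective. Given a form $\eta$ on $N$, choose horizontal cocycles $c_\lambda$ of
$X|_{W_\lambda}$ with $\kappa[c_\lambda]=\eta|_{W_\lambda}$. Then
$\sum_\lambda\chi_\lambda c_\lambda$ is a horizontal cocycle with image $\eta$. So $\kappa$ is
surjective.
\end{proof}

\subsection{Existence of connections and curvings}

The construction of a connection does not depend on Section~\ref{sec:compute}.

\begin{thm}\label{thm:existence}
For any Lie group $G$, every $G$-extension of a \v{C}ech groupoid has a connection. If
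$\vartheta=g\inv dg$ is the Maurer--Cartan form of $G$, then one is given by
\begin{equation}\label{eq:alpha}
\alpha=\sum_\lambda\chi_\lambda\,R_\lambda\vartheta .
\end{equation}
\end{thm}

\begin{proof}
The form $\vartheta$ on $W_\lambda\times G$ is normalized, and the identity
$(gh)\inv d(gh)=\Ad_{h\inv}(g\inv dg)+h\inv dh$ says that $\partial\vartheta=0$. Hence
$R_\lambda\vartheta$ is a connection on $X|_{W_\lambda}$. The form $\alpha$ is normalized because
$\sum_\lambda\chi_\lambda=1$, and $\partial\alpha=0$ by \eqref{eq:linear}.
\end{proof}

By Corollary~\ref{cor:morita}, every other extension presenting the same gerbe then has a
connection too.

Finally, let $G$ be connected. The isomorphisms $G\to\K_m$ form a principal $\Aut(G)$-bundle
over $M$, and the \textbf{band} is its quotient by $\Inn(G)$. A connection $H$ on $X$ induces a
principal connection on this $\Aut(G)$-bundle, which we write out in the next proof. Its
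horizontal paths are the paths $\psi_\tau$ such that $\tau\mapsto\psi_\tau(g)$ is tangent to $H$
for every $g\in G$. The band is \textbf{flat} if the curvature of this principal connection
vanishes modulo $\Lie\Inn(G)$.

\begin{cor}
Let $G$ be connected. A connection on a $G$-extension of a \v{C}ech groupoid has a curving if
and only if the band is flat.
\end{cor}

\begin{proof}
A smooth map $z:G\to\mfg$ is a cocycle exactly when the vector field $\hat z(g)=z(g)^\btr$ is
multiplicative, that is, when it is an infinitesimal automorphism of $G$. This is the classical
identification of $Z^1(G,\mfg)$ with $\Lie\Aut(G)$. Under it, the coboundaries
$g\mapsto\xi-\Ad_{g\inv}\xi$ make up $\Lie\Inn(G)$.

In a local trivialization $W\times G$ of $\K$, the connection form restricts to $\vartheta+A$.
Here $A$ is a horizontal cocycle, so $A=\sum_aA_a\,dw^a$ with $A_a:W\to Z^1(G,\mfg)$. The
horizontal lift of the coordinate field $e_a=\partial/\partial w^a$ is $e_a-\hat A_a$. Thus the
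induced principal connection is the one with local potential $A$. Let
$F=dA+\frac12[A,A]$ be its curvature. Since $\Aut(G)$ acts on $G$ from the left,
$z\mapsto\hat z$ reverses brackets, and
\[
[\,e_a-\hat A_a,\;e_b-\hat A_b\,]=-\hat F_{ab}.
\]
Hence $\omega$ restricts to $F$ on $\K$, and $\res[\omega]$ is $F$ modulo $\Lie\Inn(G)$. By
Theorem~\ref{thm:manifold}, the band is therefore flat if and only if $[\omega]=0$.
Proposition~\ref{prop:obs}(3) completes the proof.
\end{proof}

\end{document}
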